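\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cJ}{\mathcal J}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{A short proof of second-species chaos and final motions\\ in the restricted planar circular three body problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Guardia, Lamas and Seara showed that the restricted planar circular three body problem with small mass ratio has a horseshoe accumulating both at the small primary and at infinity. They also obtained every pair of Chazy's final motions arbitrarily near that primary, and large and ballistic ejection-collision orbits. We give a short self-contained proof of these theorems, in a slightly stronger form. It rests on two facts. Near the small primary, the orbit leaving a pericenter converges in the $C^1$ sense to a Kepler orbit that depends on one angle only. Near infinity, the variational equation preserves a quadrant. Reversibility and one contraction then give the horseshoe and all the final motions together. No normal form, parabolic stable manifold theorem, lambda lemma or numerical computation is assumed.
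\end{abstract}

\tableofcontents

\section{Introduction}

Poincar\'e \cite{Po} proposed that the three body problem has periodic orbits which, as the small masses tend to zero, degenerate into chains of Kepler arcs joined at collisions. He called them solutions of the \emph{second species}. The name is now also given to non-periodic orbits built from close encounters with a small body.

Far from the collisions lie the unbounded motions. By the work of Chazy \cite{Ch}, a solution of the restricted planar circular three body problem (RPC3BP) that exists for all time has one of four behaviors as $t\to\pm\infty$. Here $q$ is the position of the massless body and $|p|$ is its speed in an inertial frame.
\begin{itemize}
\item Hyperbolic ($\mathcal H^\pm$): $|q|\to\infty$ and $|p|$ has a positive limit.
\item Parabolic ($\cP^\pm$): $|q|\to\infty$ and $|p|\to0$.
\item Bounded ($\mathcal B^\pm$): $\limsup|q|<\infty$.
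\item Oscillatory ($\mathcal{OS}^\pm$): $\liminf|q|<\limsup|q|=\infty$.
\end{itemize}

Guardia, Lamas and Seara \cite{GLS} connected the two subjects by constructing second-species orbits with any prescribed past and future behavior. The purpose of this paper is to prove their three main theorems in a simpler way.

\subsection{Main results}

We identify $\mathbb R^2$ with $\mathbb C$. In the rotating frame the Sun, of mass $1-\mu$, sits at $q_S=-\mu$ and Jupiter, of mass $\mu$, sits at $q_J=1-\mu$. The Hamiltonian is
\begin{equation}\label{eq:H}
H_\mu=\frac{|p|^2}{2}-\Theta-U,\qquad \Theta=q_1p_2-q_2p_1,\qquad U=\frac{1-\mu}{|q-q_S|}+\frac{\mu}{|q-q_J|}.
\end{equation}
The collision sets are $\cS=\{q=q_S\}$ and $\cJ=\{q=q_J\}$. An orbit belongs to $\cJ^-$ (ejection) if $q\to q_J$ in finite backward time, and to $\cJ^+$ (collision) if this happens in finite forward time. The sets $\cS^\mp$ are defined in the same way.

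\begin{theorem}\label{thm:EC}
Let $I\subset(-\sqrt2,\sqrt2)$ and $I'\subset(-1,\infty)$ be compact intervals and let $\eta>0$. For all sufficiently small $\mu>0$, the level $\{H_\mu=h\}$ contains:
\begin{enumerate}
\item if $h\in I$, orbits in $\cJ^-\cap\cJ^+$ with $\sup|q|$ arbitrarily large;
\item if $|h|\le\eta\mu$, orbits in $\cS^-\cap\cJ^+$ and orbits in $\cJ^-\cap\cS^+$ with $\sup|q|$ arbitrarily large;
\item if $h\in I'$, an orbit in $\cS^-\cap\cJ^+$ and an orbit in $\cJ^-\cap\cS^+$ with $\sup|q|=1-\mu$.
\end{enumerate}
\end{theorem}

As in \cite{GLS}, the orbits of the first two items are called \emph{large} and those of the third \emph{ballistic}.

On a fixed energy level $|p|\to\infty$ as $q\to q_J$. The closures in the next two theorems are therefore taken in the regularized level (Section \ref{sec:LC}). There $\cJ$ is a circle, and each of its points belongs to the collision orbit that ends at it and to the ejection orbit that starts from it. See also Remark \ref{rem:closure}.

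\begin{theorem}\label{thm:chaos}
There is $C>0$ such that, for all sufficiently small $\mu>0$, there are an energy $h$ with $|h+1|\le C\sqrt\mu$ and a section $\Pi\subset\{H_\mu=h\}$, transverse to the flow, with the following property. The first return map $\mathbb P\colon V\subset\Pi\to\Pi$ has an invariant set $\cX$ on which it is topologically conjugate to the shift $\sigma$ of $\mathbb N^{\mathbb Z}$, and $\overline\cX$ meets each of $\cJ$, $\cJ^+$, $\cJ^-$, $\cP^+$ and $\cP^-$.
\end{theorem}

\begin{theorem}\label{thm:final}
For all sufficiently small $\mu>0$ the following holds in the level of Theorem \ref{thm:chaos}.
\begin{enumerate}
\item $\overline{X^+\cap Y^-}\cap\cJ\neq\emptyset$ for all $X,Y\in\{\mathcal H,\cP,\mathcal B,\mathcal{OS}\}$.
\item There are orbits in $\mathcal{OS}^+\cap\mathcal{OS}^-$ such that, both as $t\to+\infty$ and as $t\to-\infty$,
\[
\liminf|q-q_J|=0,\qquad \limsup|q|=\limsup|\dot q|=\infty,\qquad \liminf|\dot q|<\infty .
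\]
\item For every $\varepsilon>0$ there is a periodic orbit with $\max|q|\ge1/\varepsilon$ and $0<\min|q-q_J|\le\varepsilon$.
\end{enumerate}
\end{theorem}

These statements contain Theorems 1.3, 1.5 and 1.6 of \cite{GLS}. There, item 1 of Theorem \ref{thm:EC} is obtained for $h$ between $(1-\sqrt3)/3$ and $(1+\sqrt3)/3$, items 2 and 3 for $|h|<\eta\mu$ with some $\eta>0$, and Theorem \ref{thm:chaos} with $\mu^{1/12}$ in place of $\sqrt\mu$.

\subsection{Literature and previous results}

The closest work is \cite{GLS}, and we keep its geometric plan. That plan is to perturb the Kepler parabolas through Jupiter, and to tune the energy near $-1$ until an orbit homoclinic to infinity passes through collision. What changes is the analysis.

In \cite{GLS} the invariant manifolds of infinity are continued, by a Hamilton--Jacobi equation, up to a circle around Jupiter whose radius is a power of $\mu$. There they are matched with the ejection orbits, which are computed in a normal form. The proof also uses the transition map of Marco and Niederman \cite{MN}, McGehee's stable manifold theorem \cite{Mc} and an adaptation of Moser's analysis of infinity \cite{Mo}. For the Sun it uses a transversality theorem from \cite{GLS1}. None of these is needed here. In particular, Theorem \ref{thm:EC} does not assert transversality, and we obtain it from changes of sign alone.

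It is well known that the regularization of Levi-Civita \cite{LC} turns a small primary into a saddle. This was used to construct second-species orbits in \cite{MN} and by Bolotin and MacKay \cite{BM}; see \cite{FNS} for another approach. Lemma \ref{lem:saddle} below is an elementary initial value version of the estimates near such a saddle in \cite{BM,BN}.

Oscillatory motions were found by Sitnikov \cite{Si} and related to symbolic dynamics by Alekseev \cite{Al} and Moser \cite{Mo}. For the RPC3BP see \cite{LS,GMS}, and for a lambda lemma at parabolic infinity see \cite{GMPS}. We treat infinity in the spirit of Alekseev's study of one-dimensional oscillators, through departure times, return times and comparison of solutions. Coding orbits by a boundary value problem and a contraction on sequences is the method of Shilnikov \cite{Sh}.

For specific mass ratios there are computer assisted proofs of ejection-collision orbits between the primaries \cite{CKM} and of motions oscillating between collision and infinity \cite{Pa}. Parabolic orbits of restricted problems are constructed variationally in \cite{CY}.

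\subsection{Main ideas for the proofs of Theorems \ref{thm:EC}, \ref{thm:chaos} and \ref{thm:final}}

\begin{enumerate}
\item We put the section at the closest approach to Jupiter and parameterize it by two angles $(a,b)$. The reversing symmetry exchanges them, and collision is the line $a+b=0$. As $\mu\to0$, the forward orbit of $(a,b)$ converges, with its first derivatives, to the Kepler orbit that leaves Jupiter in the direction $b$ (Section \ref{sec:J}).

\item Far from the primaries the attraction decreases with the distance, so a body launched faster stays higher and returns later. Hence an excursion is determined by its initial angle and its length $T$. Its initial energy converges in $C^1$, as $T\to\infty$, to the escape threshold (Section \ref{sec:inf}).

\item The ejection orbits of each primary cross this threshold. For Jupiter this is a Kepler computation. For the Sun it holds because passing in front of Jupiter and passing behind it change the energy in opposite ways (Section \ref{sec:dist}). Theorem \ref{thm:EC} follows from intermediate value arguments (Section \ref{sec:EC}).

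\item At a suitable energy near $-1$, the forward parabolic, backward parabolic and collision points form three curves through the origin, close to the lines $b=0$, $a=0$ and $a+b=0$. Their transversality and their order can be read off from these lines. One contraction then gives Theorems \ref{thm:chaos} and \ref{thm:final} (Section \ref{sec:chaos}).
\end{enumerate}

\section{The Kepler problem}\label{sec:Kepler}

We first fix notation for all $\mu\ge0$. We have $p=\dot q+iq$, and the motion on $\{H_\mu=h\}$ is given by
\begin{equation}\label{eq:motion}
\ddot q+2i\dot q=q+\nabla U,\qquad |\dot q|^2=2h+|q|^2+2U.
\end{equation}
Write $q=re^{i\theta}$ and $R=\dot r$, and let $E=|p|^2/2-U$ be the inertial energy. Then
\begin{equation}\label{eq:polar}
E=h+\Theta=\frac{R^2}{2}+\frac{\Theta^2}{2r^2}-U,\qquad \dot\theta=\frac{\Theta}{r^2}-1,\qquad \dot E=\partial_\theta U .
\end{equation}
For given $h$, $r$ and sign of $R$, a point is thus determined by $(\theta,\Theta)$, or by $(\theta,E)$. The involution
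\[
\cR(r,\theta,R,\Theta)=(r,-\theta,-R,\Theta)
\]
reverses time, so it exchanges ejection and collision orbits. We call the image of an orbit under $\cR$ its \emph{mirror image}. The symbol $\cO_{C^1}$ denotes a bound on a function and on its first derivatives.

Now let $\mu=0$, $h>-3/2$ and $v_0=\sqrt{2h+3}$. Let $\gamma_b$ be the Kepler orbit with $q(0)=1$ and $\dot q(0)=v_0e^{ib}$. It lies in $\{H_0=h\}$ and satisfies
\begin{equation}\label{eq:Kepler}
R(0)=v_0\cos b,\qquad \Theta=1+v_0\sin b,\qquad E=h+1+v_0\sin b .
\end{equation}
Two directions will be used.
\begin{itemize}
\item If $|h|<\sqrt2$, then $|h+1|<v_0$, so there is a \emph{parabolic direction}, with $E=0$ and $\cos b>0$. Its orbit goes to infinity with $R>0$.
\item If $h>-1$, then $v_0>1$, so there is a \emph{ballistic direction}, with $\Theta=0$ and $\cos b<0$. Its orbit falls into the Sun with $R<0$.
\end{itemize}

\section{Local analysis close to $\cJ$}\label{sec:J}

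\subsection{Levi-Civita regularization}\label{sec:LC}

Let $q_*$ be either primary and $m_*\ge0$ its mass. Put
\[
q=q_*+z^2,\qquad W(z)=2h+|q|^2+2U-\frac{2m_*}{|z|^2}.
\]
The function $W$ is even in $z$ and analytic in $(z,\mu,h)$ for $|z|<1$. Given a constant $v>0$, change time by $dt=2|z|^2d\tau/v$, so that $\dot q=vz'/\bar z$. For $z\ne0$, equations \eqref{eq:motion} are equivalent to
\begin{equation}\label{eq:LC}
z''+\frac{4i}{v}|z|^2z'=\frac1{2v^2}\nabla\big(|z|^2W\big),\qquad v^2|z'|^2-|z|^2W=2m_* .
\end{equation}
The left side of the second equation is a first integral of the first. The regularized level is obtained by allowing $z=0$, with $(z,z')$ and $(-z,-z')$ identified.

In the rest of this section $q_*=q_J$, the pair $(\mu,h)$ is close to $(0,h_0)$ with $h_0>-3/2$, and $v=\sqrt{W(0)}=v_0+\cO(\mu)$. In the variables $Z=(u,w)=(z'+z,\,z'-z)\in\mathbb R^4$, the first equation in \eqref{eq:LC} reads
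\begin{equation}\label{eq:saddle}
Z'=(u,-w)+N(Z),\qquad N(Z)=\cO(|Z|^3),
\end{equation}
with $N$ analytic in $(Z,\mu,h)$. The following lemma is proved in Appendix \ref{app:saddle}.

\begin{lemma}\label{lem:saddle}
There is $\varrho>0$ with the following property. For $\xi=(\xi_u,\xi_w)$ with $|\xi|\le\varrho$ and for $0<\nu<1$, let $Z_\nu$ be the solution of \eqref{eq:saddle} equal to $\nu\xi$ at $\tau=0$, written as a function of $\ell=\nu e^\tau$. It exists for $\nu\le\ell\le1$, and
\begin{equation}\label{eq:shape}
Z_\nu(\ell)=\big(\ell\xi_u,\ \nu^2\xi_w/\ell\big)+\cO\big(|\xi|^3\ell(\ell^2-\nu^2)\big).
\end{equation}
There is also a solution $Z_0(\ell)$, with $\ell=e^\tau\in(0,1]$, which satisfies \eqref{eq:shape} with $\nu=0$ and is analytic in $(\xi,\mu,h)$. As functions of $\xi$,
\[
Z_\nu(1)=Z_0(1)+\cO_{C^1}(\nu).
\]
All the estimates are uniform in $(\mu,h)$.
\end{lemma}

\subsection{The pericenter section and the transition map}

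For small $Z\neq0$, the distance $|z|^2$ to Jupiter satisfies
\begin{equation}\label{eq:convex}
(|z|^2)'=\tfrac12\big(|u|^2-|w|^2\big),\qquad (|z|^2)''=|Z|^2+\cO(|Z|^4)>0 .
\end{equation}
So the pericenters $\{|u|=|w|\}$ form a section transverse to the regularized flow. For $|a+b|\le1$ we parameterize it by
\[
\Gamma(a,b)=\lambda\sqrt\mu\,\big(e^{ib/2},e^{-ia/2}\big).
\]
The factor $\lambda$ is fixed by the energy relation in \eqref{eq:LC}. The left side of that relation is even in $Z$ and equals $v^2\re(u\bar w)+\cO(|Z|^4)$. After division by $\mu$ the relation becomes
\[
v^2\lambda^2\cos\frac{a+b}{2}+\mu\chi(\lambda,a,b,\mu,h)=2,
\]
with $\chi$ analytic. The implicit function theorem gives a solution $\lambda>0$, analytic in $(a,b,\mu,h)$ up to and including $\mu=0$.

Collision means $u=w$, and $\cR$ acts by $(z,z')\mapsto(-\bar z,\bar z')$, that is, by $(u,w)\mapsto(\bar w,\bar u)$. Therefore
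\begin{equation}\label{eq:ab}
\Gamma(a,b)\in\cJ\iff a+b=0,\qquad\qquad \cR\Gamma(a,b)=\Gamma(b,a).
\end{equation}

\begin{proposition}\label{prop:J}
Suppose that, for $h=h_0$, the orbit $\gamma_{b_0}$ reaches a circle $r=r_1>0$ at a time $t_1>0$, with $R\ne0$ on $[0,t_1]$. Let $\iota>0$ be small and $D=\{|a+b_0|\le\iota,\ |b-b_0|\le\iota\}$. Then the following holds for small $\mu>0$, uniformly in $(a,b)\in D$ and $|h-h_0|\le\iota$.
\begin{enumerate}
\item The forward orbit of $\Gamma(a,b)$ first reaches $r=r_1$, transversally, at a point $F(a,b)$. On the way it meets neither a primary nor $\Gamma(D)$, except at its initial point.
\item The map $F$ is smooth in $(a,b,h)$. If $F_0(b)$ is the point where $\gamma_b$ first reaches $r=r_1$, then, as functions of $(a,b)$,
\[
F(a,b)=F_0(b)+\cO_{C^1}(\sqrt\mu).
\]
\item If $r_1<1$ and $a=-b$, then $r<1-\mu$ on this arc, except at its initial point.
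\end{enumerate}
\end{proposition}

\begin{proof}
Fix a small $\kappa>0$, independent of $\mu$, and write $\Gamma(a,b)=\nu\xi$ with
\[
\nu=\sqrt\mu/\kappa,\qquad \xi=\kappa\lambda\big(e^{ib/2},e^{-ia/2}\big).
\]
By Lemma \ref{lem:saddle}, at $\ell=1$ the orbit is at $Z_*(a,b)+\cO_{C^1}(\sqrt\mu)$, where $Z_*(a,b)$ is the value of $Z_0(1)$ for $\mu=0$.

We claim that $Z_*(a,b)$ lies on $\gamma_b$. Let $\mu=0$. The solution $Z_0$ tends to the origin as $\ell\to0$, so it satisfies the energy relation in \eqref{eq:LC} with $m_*=0$. By \eqref{eq:shape}, both $z$ and $z'$ have the form $\frac12\ell\xi_u(1+\cO(\kappa^2\ell^2))$. Hence $Z_0$ is an arc of a Kepler orbit, of physical duration $\cO(\kappa^2)$, along which $q\to1$ and $\dot q=v_0z'/\bar z\to v_0e^{ib}$ as $\ell\to0$. This proves the claim.

For small $\iota$, the radius is strictly monotone along $\gamma_b$ until it crosses $r_1$. So the arc of $\gamma_b$ from $Z_*(a,b)$ to $F_0(b)$ stays at a fixed distance from $0$ and $1$. Near this arc the flow is smooth in $\mu$, and so is the map that it induces onto $\{r=r_1\}$. This gives the existence of $F$ and item 2.

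For $\nu<\ell\le1$ the orbit is within $\cO(\kappa^2)$ of Jupiter, and $(|z|^2)'>0$ by \eqref{eq:convex}. Afterwards it stays at a fixed distance from both primaries, while $\Gamma(D)$ is within $\cO(\mu)$ of Jupiter. This gives item 1.

In item 3 we have $\cos b_0<0$ and $\xi_u=\xi_w$. For $\nu<\ell\le1$, \eqref{eq:shape} gives
\[
z=\frac{u-w}{2}=\frac{\ell^2-\nu^2}{2\ell}\,\xi_u\big(1+\cO(\kappa^2)\big).
\]
Thus $q-q_J=z^2$ has modulus $\cO(\kappa^2)$ and argument $b+\cO(\kappa^2)$, so $|q|<q_J$ if $\kappa$ is small. On the rest of the arc $R<0$.
\end{proof}

\section{Local analysis close to $\cS$}

At the Sun the perturbation is regular.

\begin{lemma}\label{lem:S}
Let $h$ lie in a compact subset of $(-2,\infty)$ and let $\mu$ be small. The ejection orbits from the Sun first reach $r=1/2$, with $R>0$, along a smooth graph $\Theta=\Theta_S(\theta)=\cO(\mu)$ over the whole circle.
\end{lemma}

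\begin{proof}
Use \eqref{eq:LC} with $q_*=q_S$ and $v=1$. The ejection orbits are the solutions with $z(0)=0$ and $z'(0)=\sqrt{2(1-\mu)}\,e^{i\beta/2}$, where $\beta\in\mathbb R/2\pi\mathbb Z$. They depend smoothly on $(\beta,\mu,h)$. For $\mu=0$ they satisfy $\Theta=0$, $R^2=2h+2/r$ and $\theta=\beta-t$. So they cross $r=1/2$ transversally, at a time independent of $\beta$. For small $\mu$ the curve of crossing points moves by $\cO_{C^1}(\mu)$.
\end{proof}

\section{The invariant manifolds of infinity}\label{sec:inf}

Let $|h|\le2$ and $0\le\mu\le1/2$. For a large constant $r_0$ consider the section
\[
\Sigma=\{H_\mu=h,\ r=r_0,\ 0<R<1,\ \dot\theta<0\},
\]
with coordinates $(\theta,E)$. By \eqref{eq:polar} it contains the circle $E=0$. An \emph{excursion} is an orbit arc that starts on $\Sigma$, runs in $r>r_0$ and ends on $\cR\Sigma$. Its \emph{length} is the total decrease of $\theta$. The next proposition is proved in Appendix \ref{app:inf}.

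\begin{proposition}\label{prop:inf}
If $r_0$ is large enough, there are $C^1$ graphs $E=e_T(\theta)$ in $\Sigma$, defined for $0<T\le\infty$ and $\theta\in\mathbb R/2\pi\mathbb Z$, with the following properties.
\begin{enumerate}
\item If $E\ge e_\infty(\theta)$, the forward orbit of $(\theta,E)\in\Sigma$ stays in $r>r_0$. It is parabolic if $E=e_\infty(\theta)$ and hyperbolic if $E>e_\infty(\theta)$. If $E<e_\infty(\theta)$, it makes an excursion. For finite $T$ we have $e_T<e_\infty$, and the excursion has length $T$ if and only if $E=e_T(\theta)$.
\item For finite $T$, the function $e_\infty(\theta)-e_T(\theta)$ is $C^1$ in $(\theta,T)$. As $T\to\infty$, it tends to zero uniformly, together with its two partial derivatives.
\item The functions $e_\infty$ and $\partial_\theta e_\infty$ are continuous in $(\theta,\mu,h)$, and $e_\infty=\cO(\mu)$.
\item An excursion of length $T$ takes a time at least $T/2$ and satisfies $\sqrt{T/3}\le\max r\le r_0+2T$.
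\end{enumerate}
\end{proposition}

The graph of $e_\infty$ is the trace on $\Sigma$ of the stable manifold of infinity. Reversibility gives a symmetric description of the two ends of an excursion.

\begin{corollary}\label{cor:connect}
Let $(\theta_1,E_1),(\theta_2,E_2)\in\Sigma$, with the angles lifted to $\mathbb R$. There is an excursion from $(\theta_1,E_1)$ to $\cR(\theta_2,E_2)$ if and only if, for some $n\in\mathbb Z$,
\[
E_1=e_T(\theta_1),\qquad E_2=e_T(\theta_2),\qquad\text{where } T=\theta_1+\theta_2+2\pi n>0 .
\]
In that case $T$ is its length.
\end{corollary}

\begin{proof}
The excursion of length $T$ that starts at the angle $\theta_1$ ends at the angle $\theta_1-T$. Its mirror image is therefore the excursion of length $T$ that starts at the angle $T-\theta_1$.
\end{proof}

\section{The distance between the invariant manifolds}\label{sec:dist}

We measure the distance to the parabolic orbits by the function
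\[
\Delta=e_\infty(\theta)-E\quad\text{on }\Sigma .
\]
Let $|h_0|<\sqrt2$ and let $b_0$ be its parabolic direction. Apply Proposition \ref{prop:J} with $r_1=r_0$, taking $\iota$ so small that $F(D)\subset\Sigma$ and $\cos b>0$ on $D$. By \eqref{eq:Kepler} and item 3 of Proposition \ref{prop:inf},
\begin{equation}\label{eq:dist}
\Delta(F(a,b))=-(h+1+v_0\sin b)+\cO(\sqrt\mu).
\end{equation}
The same item shows that $\partial_\theta e_\infty\to0$ uniformly as $\mu\to0$. So the derivatives in $(a,b)$ of the remainder in \eqref{eq:dist} also tend to zero uniformly.

A \emph{crossing path} is a continuous path $[0,1]\to\Sigma$ with $\Delta>0$ at its first point and $\Delta<0$ at its last point.

\begin{proposition}\label{prop:cross}
Let $I$ and $\eta$ be as in Theorem \ref{thm:EC} and let $\mu>0$ be small. If $h\in I$, then $\cJ^-$ contains a crossing path. If $|h|\le\eta\mu$, then $\cS^-$ contains a crossing path.
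\end{proposition}

\begin{proof}
By \eqref{eq:ab} and \eqref{eq:dist}, the points $F(-b,b)$ with $|b-b_0|\le\iota$ form a crossing path in $\cJ^-$ for all $(\mu,h)$ near $(0,h_0)$ with $\mu>0$. The first statement follows by compactness of $I$.

For $\mu=h=0$, the ejection orbits from the Sun are, after a shift of time,
\[
q_\beta(t)=r(t)e^{i(\beta-t)},\qquad r(t)=\big(1+3t/\sqrt2\big)^{2/3}.
\]
Let $t_0<0<t_1$ be the times at which $r=1/2$ and $r=r_0$. Fix a small $\alpha>0$ and let $\beta\in[\alpha,2\pi-\alpha]$, so that $q_\beta$ stays away from $1$. For $|h|\le\eta\mu$, take the orbit of Lemma \ref{lem:S} that crosses $r=1/2$ at the angle $\beta-t_0$. It follows $q_\beta$ within $\cO_\alpha(\mu)$ until it reaches $\Sigma$, at a point depending continuously on $\beta$.

Integrate $\dot E=\partial_\theta U$ along this arc. The initial value of $E$, the contribution of the Sun to $\partial_\theta U$, and $e_\infty$ are all $\cO(\mu)$, with constants independent of $\alpha$. So at the final point
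\begin{equation}\label{eq:Mel}
\frac{\Delta}{\mu}=M(\beta)+\cO(1)+\cO_\alpha(\mu),\qquad M(\beta)=\int_{t_0}^{t_1}\frac{\im q_\beta}{|q_\beta-1|^3}\,dt,
\end{equation}
where the bound $\cO(1)$ does not depend on $\alpha$.

The Melnikov integral $M$ blows up at $\beta=0$, with opposite signs on the two sides. Indeed, for $|\beta|\le1$ and $t\in[t_0,t_1]$ we have
\[
|q_\beta-1|\ge|r-1|\ge c|t|\qquad\text{and}\qquad |q_\beta-1|\ge|e^{i\beta}-1|-C|t|,
\]
so $|q_\beta-1|\ge c'(|t|+|\beta|)$, with positive constants $c,c',C$. Also, $(q_\beta(\beta s)-1)/\beta\to\sqrt2\,s+i(1-s)$ as $\beta\to0$. Substituting $t=\beta s$, dominated convergence gives
\[
\lim_{\beta\to0}\beta M(\beta)=\int_{\mathbb R}\frac{(1-s)\,ds}{\big(3(s-\frac13)^2+\frac23\big)^{3/2}}=\frac2{\sqrt3}.
\]
Hence $M(\alpha)\to+\infty$ and $M(2\pi-\alpha)=M(-\alpha)\to-\infty$ as $\alpha\to0$. Choosing first $\alpha$ and then $\mu$ small in \eqref{eq:Mel} gives a crossing path.
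\end{proof}

\section{Proof of Theorem \ref{thm:EC}}\label{sec:EC}

\subsection{Large ejection-collision orbits}

We use the Poincar\'e--Miranda theorem \cite{Mi}: two continuous functions $f_1,f_2$ of $(s_1,s_2)\in[0,1]^2$ have a common zero if $f_j<0$ on $\{s_j=0\}$ and $f_j>0$ on $\{s_j=1\}$ for $j=1,2$.

Let $(\theta_j(s_j),E_j(s_j))$, $j=1,2$, be two crossing paths, possibly equal, with the angles lifted to $\mathbb R$. Put
\[
f_j=E_j(s_j)-e_T(\theta_j(s_j)),\qquad T=\theta_1(s_1)+\theta_2(s_2)+2\pi n .
\]
Since $e_T\to e_\infty$ uniformly, the sign conditions hold for all large $n$. By Corollary \ref{cor:connect}, a common zero gives an excursion from the first path to the mirror image of the second. By item 4 of Proposition \ref{prop:inf}, its maximal radius tends to infinity with $n$.

We may assume that $0$ is an interior point of $I$. Taking each of the two paths in $\cJ^-$ or in $\cS^-$, as Proposition \ref{prop:cross} allows, proves items 1 and 2.

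\subsection{Ballistic ejection-collision orbits}

Let $h_0\in I'$ and let $b_0$ be its ballistic direction. Apply Proposition \ref{prop:J} with $r_1=1/2$. The path $b\mapsto\cR F(-b,b)$ lies in $\cJ^+\cap\{r=1/2,\ R>0\}$, and along it
\[
\Theta-\Theta_S(\theta)=1+v_0\sin b+\cO(\sqrt\mu).
\]
For $(\mu,h)$ near $(0,h_0)$ this changes sign on $[b_0-\iota,b_0+\iota]$. A zero gives an orbit in $\cS^-\cap\cJ^+$. It has $r\le1/2$ before this point, by Lemma \ref{lem:S}, and $r<1-\mu$ from there until the collision, by item 3 of Proposition \ref{prop:J}. So $\sup|q|=1-\mu$. Its mirror image lies in $\cJ^-\cap\cS^+$. Compactness of $I'$ completes the proof. \qed

\section{Proof of Theorems \ref{thm:chaos} and \ref{thm:final}}\label{sec:chaos}

We use the map $F$ of Section \ref{sec:dist} for $h_0=-1$, whose parabolic direction is $b_0=0$. We regard $F$ as a map on the section $\Gamma(D)$, which is now invariant under $\cR$.

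\subsection{The triple intersection}

\begin{proposition}\label{prop:triple}
For small $\mu>0$ there are an energy $h=-1+\cO(\sqrt\mu)$, a number $\delta>0$ and $C^1$ coordinates $\zeta=(x,y)\in Q=[-\delta,\delta]^2$ on a part of $\Gamma(D)$, centered at the collision point $\Gamma(0,0)$, such that
\[
y=\Delta\circ F,\qquad \cR(x,y)=(y,x),
\]
and every collision point in $Q$ satisfies
\begin{equation}\label{eq:cone}
|x+y|\le\tfrac12\max(|x|,|y|).
\end{equation}
\end{proposition}

\begin{proof}
Put $y(a,b)=\Delta(F(a,b))$ and $x(a,b)=y(b,a)$. By \eqref{eq:dist}, $y(0,0)=-(h+1)+\cO(\sqrt\mu)$. This is continuous in $h$, so it vanishes for some $h=-1+\cO(\sqrt\mu)$. At this energy, $dy\to-db$ and $dx\to-da$ at the origin as $\mu\to0$. So $(x,y)$ are local coordinates, and $\cR$ exchanges them by \eqref{eq:ab}.

At the origin, $dx+dy=(\partial_ay+\partial_by)\,d(a+b)$. Hence the collision curve $a+b=0$ is tangent there to the line $x+y=0$. This gives \eqref{eq:cone} for small $\delta$.
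\end{proof}

\subsection{Symbolic dynamics and final motions}

Fix $\mu$, $h$ and $Q$ as in Proposition \ref{prop:triple}, and use the maximum norm. Let $\vartheta\colon Q\to\mathbb R$ be a $C^1$ lift of $\theta\circ F$. For large integers $n$ define on $Q\times Q$
\[
g_n(\zeta,\zeta')=(e_\infty-e_T)(\vartheta(\zeta)),\qquad T=\vartheta(\zeta)+\vartheta(\zeta')+2\pi n .
\]
By Proposition \ref{prop:inf}, $g_n>0$ and $g_n\to0$ in $C^1$. Choose $n_0\ge1$ so that, for $n\ge n_0$, the function $g_n$ is smaller than $\delta$ and has Lipschitz constant at most $1/2$.

The forward orbit of $\zeta=(x,y)$ reaches $r=r_0$ at $F(\zeta)$, and the backward orbit of $\zeta'=(x',y')$ reaches it at $\cR F(\cR\zeta')$. By Corollary \ref{cor:connect}, these two points are joined by an excursion with integer $n\ge n_0$ exactly when
\begin{equation}\label{eq:cross}
y=g_n(\zeta,\cR\zeta'),\qquad x'=g_n(\cR\zeta',\zeta).
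\end{equation}
In that case $\zeta'$ is the first return of $\zeta$ to $Q$ and no collision occurs in between, by item 1 of Proposition \ref{prop:J}.

To include the escaping orbits, we add a symbol for each $c\in[-\delta,0]$ and put $g_c\equiv c$. For any sequence $\omega=(\omega_k)_{k\in\mathbb Z}$ of symbols in $\{n_0,n_0+1,\dots\}\cup[-\delta,0]$, consider the equations
\begin{equation}\label{eq:fixed}
x_k=g_{\omega_{k-1}}(\cR\zeta_k,\zeta_{k-1}),\qquad y_k=g_{\omega_k}(\zeta_k,\cR\zeta_{k+1}),\qquad k\in\mathbb Z .
\end{equation}
Their right sides define a map of $Q^{\mathbb Z}$ into itself that contracts the supremum metric by the factor $1/2$. So \eqref{eq:fixed} has a unique solution $\zeta_k(\omega)=(x_k,y_k)$, which has the following meaning.
\begin{itemize}
\item If $\omega_k\ge n_0$, the orbit goes from $\zeta_k$ to $\zeta_{k+1}$ through an excursion of length $2\pi\omega_k+\cO(1)$.
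\item If $\omega_k\le0$, then $y_k=x_{k+1}=\omega_k$. The forward orbit of $\zeta_k$ and the backward orbit of $\zeta_{k+1}$ are parabolic if $\omega_k=0$ and hyperbolic if $\omega_k<0$.
\end{itemize}
Since $g_n\to0$, we also have
\begin{equation}\label{eq:small}
\zeta_k\to0\quad\text{as }\min(\omega_{k-1},\omega_k)\to\infty,\ \text{uniformly in the other symbols.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:chaos}]
Let $\Pi=(0,\delta)^2\subset Q$. By \eqref{eq:cone} it contains no collision point, and by \eqref{eq:convex} it is transverse to the flow. The map $F$ is induced by the flow between transverse sections, and it is injective by item 1 of Proposition \ref{prop:J}. So it is a diffeomorphism of $\Pi$ onto an open subset of $\Sigma$.

Let $V$ be the open set of those $\zeta\in\Pi$ for which the excursion from $F(\zeta)$ ends in $\cR F(\Pi)$. The first return map $\mathbb P\colon V\to\Pi$ is a diffeomorphism onto its image. The integer $n(\zeta)$ of Corollary \ref{cor:connect}, computed with the lift $\vartheta$, is continuous on $V$.

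For $\omega\in\{n_0,n_0+1,\dots\}^{\mathbb Z}$ put $\phi(\omega)=\zeta_0(\omega)\in V$, and let $\cX$ be the image of $\phi$. Uniqueness in \eqref{eq:fixed} gives $\mathbb P\circ\phi=\phi\circ\sigma$. If two sequences agree for $|k|\le j$, then $j$ applications of the Lipschitz bound in \eqref{eq:fixed} show that their images are within $2^{1-j}\delta$ of each other. So $\phi$ is continuous. It has the continuous inverse given by $\omega_k=n(\mathbb P^k\phi(\omega))$. After relabeling the symbols by $\mathbb N$, the map $\phi$ is the required conjugacy.

By \eqref{eq:small}, $\overline\cX$ contains the origin, which is a point of $\cJ$. Since $x=y=0$ there, the orbit leaving it is in $\cJ^-\cap\cP^+$ and the orbit arriving at it is in $\cJ^+\cap\cP^-$.
\end{proof}

\begin{remark}
The set $\cX$ is uniformly hyperbolic. Differentiating \eqref{eq:cross} gives $|dy|,|dx'|\le\frac12\max(|d\zeta|,|d\zeta'|)$. So $D\mathbb P$ maps the cone $|dx|\le|dy|$ into the cone $|dx'|\le\frac12|dy'|$ and at least doubles its vectors. The inverse map is treated by symmetry.
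\end{remark}

\begin{remark}\label{rem:closure}
One can also make $\overline\cX$ meet $\cJ^\pm$ and $\cP^\pm$ at regular points. Move each open set $\{\zeta\in V: n(\zeta)=j\}$ along the regularized flow for the time $\tau\in\{-1,0,1\}$ with $\tau\equiv j \pmod 3$, and take the union as the section. The conjugacy persists. The closure of the new invariant set contains the origin and its images at the times $\pm1$, which are regular points of $\cJ^\mp\cap\cP^\pm$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:final}]
Let $n\ge n_0$ and $c_n=\frac13\min g_n>0$. Put $\omega_{-1}=\omega_0=n$. For $k\ge1$ put
\[
\omega_k=-c_n,\quad 0,\quad n,\quad n+|k|\qquad\text{if}\quad X=\mathcal H,\ \cP,\ \mathcal B,\ \mathcal{OS},\ \text{respectively.}
\]
For $k\le-2$ use the same rule with $Y$.

At each point $\zeta_k$ visited by the orbit of $\zeta_0$, either both coordinates are positive, or one is at least $3c_n$ and the other lies in $[-c_n,0]$. By \eqref{eq:cone}, the orbit has no collision. By items 1 and 4 of Proposition \ref{prop:inf}, it exists for all time and belongs to $X^+\cap Y^-$. As $n\to\infty$, the point $\zeta_0$ tends to the origin by \eqref{eq:small}. This proves item 1.

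If $X=Y=\mathcal{OS}$, then \eqref{eq:small} gives $\zeta_k\to0$ as $k\to\pm\infty$, so $\liminf|q-q_J|=0$ in both time directions. By \eqref{eq:motion}, $|\dot q|$ tends to infinity along these points and is bounded on $r=r_0$. This proves item 2.

If $\omega_k=n$ for all $k$, uniqueness in \eqref{eq:fixed} shows that the orbit is periodic. As $n\to\infty$, its maximal radius tends to infinity and $\zeta_0\to0$. This proves item 3.
\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:saddle}}\label{app:saddle}

Extend $N$ holomorphically to $Z\in\mathbb C^4$ near $0$ and to complex $(\mu,h)$ near $(0,h_0)$. Choose $C_0$ and $\varrho$ so that $\|DN(Z)\|\le C_0|Z|^2$ for $|Z|\le4\varrho$ and $32C_0\varrho^2\le1$. Let $\xi\in\mathbb C^4$ with $|\xi|\le2\varrho$. In the variable $\ell$, the variation of constants formula is
\begin{equation}\label{eq:Duhamel}
Z(\ell)=\big(\ell\xi_u,\ \nu^2\xi_w/\ell\big)+\int_\nu^\ell\Big(\frac{\ell}{t^2}N_u(Z(t)),\ \frac1\ell N_w(Z(t))\Big)\,dt .
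\end{equation}
It also makes sense for $\nu=0$. Note that $1/\ell\le\ell/t^2$ in the integral.

Consider the continuous functions on $(\nu,1]$ with $\|Z\|=\sup|Z(\ell)|/\ell\le2|\xi|$. The first term of \eqref{eq:Duhamel} is at most $\ell|\xi|$, and the integral is at most
\[
4C_0|\xi|^3\ell(\ell^2-\nu^2)\le\ell|\xi|/2 .
\]
For two such functions $Z$ and $\tilde Z$, the integrals differ by at most $\frac\ell2\int_\nu^\ell|Z-\tilde Z|\,dt$. So the right side of \eqref{eq:Duhamel} is a contraction of this set for every $0\le\nu<1$. Its fixed point $Z_\nu$ satisfies \eqref{eq:shape}. It is holomorphic in $(\xi,\mu,h)$, being a uniform limit of holomorphic iterates.

Subtracting the equations for $Z_\nu$ and $Z_0$ gives
\[
\sup_{(\nu,1]}|Z_\nu-Z_0|\le\nu|\xi|+4C_0|\xi|^3\nu^2+\frac12\sup_{(\nu,1]}|Z_\nu-Z_0| .
\]
Hence $Z_\nu(1)-Z_0(1)=\cO(\nu)$ for $|\xi|\le2\varrho$. Cauchy's estimates give the same bound for the derivatives on $|\xi|\le\varrho$. \qed

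\section{Proof of Proposition \ref{prop:inf}}\label{app:inf}

All constants below are uniform in $|h|\le2$ and $0\le\mu\le1/2$.

\paragraph{Step 1. Reduction.}
For large $r$ we have $U=1/r+\mu r^{-2}\tilde U$, with $\tilde U$ analytic in $(1/r,\theta,\mu)$. Put $s=-\theta$. For large $r$ and $|R|<2$, the first identity in \eqref{eq:polar} has exactly one root $\Theta<r^2$. This root is bounded and gives
\[
E=K(r,R,s)=\frac{R^2}{2}-\frac1r+\frac1{r^2}\tilde K\Big(\frac1r,R^2,s,\mu,h\Big),
\]
with $\tilde K$ analytic and $2\pi$-periodic in $s$. Taking $s$ as time, the equations of motion become
\[
r'=K_R,\qquad R'=-K_r .
\]
Fix $r_0>4$ so large that, for $r\ge r_0$ and $|R|\le1$,
\begin{equation}\label{eq:K}
K_{RR},\ r^2K_r,\ \dot s\in\big[\tfrac34,\tfrac43\big],\qquad K_{rr}<0,\qquad |K_{rR}|\le K_r .
\end{equation}
Since $K$ is even in $R$, also $K_R/R\in[\frac34,\frac43]$. Thus $R$ decreases, $r'$ has the sign of $R$, and
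\[
1\le\frac{d(R^2)}{d(1/r)}=\frac{2Rr^2K_r}{K_R}\le4\qquad\text{where }R\ne0 .
\]

Follow the solution with $r(s_0)=r_0$ and $R(s_0)=\rho\in(0,1)$ for as long as $r\ge r_0$. There are two cases.
\begin{itemize}
\item It \emph{escapes} if $R$ stays positive. Then $r\to\infty$, since otherwise $R'$ would stay below a negative constant. The limit $R_\infty\ge0$ of $R$, which is also the limit of $|p|$, satisfies $R^2\ge R_\infty^2+1/r$.
\item It \emph{returns} if $R$ vanishes. Then it comes back to $r_0$, with $R<0$, at some time $s_0+T$, and $R^2\le4/r$ throughout.
\end{itemize}
In both cases $|R|<1$, so
\begin{equation}\label{eq:int}
\int|K_{rR}|\,ds\le\int K_r\,ds\le2,\qquad \int\frac{ds}{r^2}\le3 .
\end{equation}
The last bound, together with $|r'|\le2$ and $\dot s\le2$, proves item 4.

\paragraph{Step 2. Monotonicity.}
The Jacobian matrix $m=(m_{ij})$ of $(r,R)(s)$ with respect to $(r,R)(s_0)$ solves
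\[
m'=\begin{pmatrix}K_{rR}&K_{RR}\\-K_{rr}&-K_{rR}\end{pmatrix}m,\qquad m(s_0)=\mathrm{Id}.
\]
The off-diagonal coefficients are positive, so all $m_{ij}\ge0$. The trace is zero, so $\det m=1$. From \eqref{eq:K} and \eqref{eq:int} we get in turn, with a constant $c>0$,
\begin{equation}\label{eq:mono}
m_{22}\ge c,\qquad m_{12}\ge c(s-s_0),\qquad \Big(\frac{m_{11}}{m_{12}}\Big)'=-\frac{K_{RR}}{m_{12}^2}=\cO\big((s-s_0)^{-2}\big).
\end{equation}

Fix $s_0$. By Step 1, the set of $\rho$ that return is open, contains $(0,r_0^{-1/2})$ and is contained in $(0,2r_0^{-1/2}]$. On it $T$ is smooth, $T\to0$ as $\rho\to0$, and
\begin{equation}\label{eq:twist}
\partial_\rho T=\frac{m_{12}}{|r'|}(s_0+T)>0 .
\end{equation}
A nonzero endpoint of a component of this set escapes, so $T\to\infty$ there by continuous dependence. By \eqref{eq:twist} it cannot be a left endpoint. The set is therefore an interval $(0,\rho_\infty)$, and each $T>0$ is attained at exactly one $\rho=\rho_T(s_0)$. This function is smooth in $(s_0,T,\mu,h)$, periodic in $s_0$, and increases to $\rho_\infty$ as $T\to\infty$.

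The solution with $\rho=\rho_\infty$ escapes and inherits the bound $R^2\le4/r$, so it is parabolic. For $\rho>\rho_\infty$, the bound on $m_{22}$ gives $R\ge c(\rho-\rho_\infty)$, so the solution is hyperbolic.

\paragraph{Step 3. Convergence.}
Let $T\ge1$. The parabolic solution has $r'=\cO(r^{-1/2})$, hence $r(s_0+T)=\cO(T^{2/3})$. The solutions with $\rho\in[\rho_T,\rho_\infty]$ stay in $r\ge r_0$ up to the time $s_0+T$, when $\partial_\rho r=m_{12}\ge cT$. From this and \eqref{eq:twist},
\begin{equation}\label{eq:C0}
\rho_\infty-\rho_T=\cO(T^{-1/3}),\qquad \partial_T\rho_T=\cO(T^{-1}).
\end{equation}
In particular $\rho_\infty$ is continuous in $(s_0,\mu,h)$.

The derivative of $(r,R)(s)$ with respect to the initial time is $-m(s)$ applied to $(r',R')(s_0)$. So differentiating the identity $r(s_0+T)=r_0$ with respect to $s_0$ gives
\[
\partial_{s_0}\rho_T=R'(s_0)+r'(s_0)\,\frac{m_{11}}{m_{12}}(s_0+T)-\frac{r'}{m_{12}}(s_0+T).
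\]
By \eqref{eq:mono}, for $1\le L\le T$ this equals $\Lambda_L(s_0,\rho_T,\mu,h)+\cO(1/L)$, where
\[
\Lambda_L(s_0,\rho,\mu,h)=R'(s_0)+r'(s_0)\,\frac{m_{11}}{m_{12}}(s_0+L).
\]
For fixed $L$, the function $\Lambda_L$ is uniformly continuous on the compact set $\{\rho_L\le\rho\le\rho_\infty\}$, with $s_0$ taken modulo $2\pi$. As $L$ is arbitrary, \eqref{eq:C0} shows that $\partial_{s_0}\rho_T$ is uniformly Cauchy as $T\to\infty$. Hence $\rho_\infty$ is $C^1$ in $s_0$, the derivative $\partial_{s_0}\rho_T$ converges uniformly to $\partial_{s_0}\rho_\infty$, and this limit is continuous in $(s_0,\mu,h)$.

\paragraph{Step 4. The graphs.}
For $0<T\le\infty$ put $e_T(\theta)=K(r_0,\rho_T(-\theta),-\theta)$. Since $K$ is strictly increasing in $R>0$, Step 2 gives item 1. Step 3 gives item 2 and the continuity in item 3. Finally, along a parabolic solution $E\to0$ and $E'=\partial_\theta U/\dot s=\cO(\mu r^{-2})$. So $e_\infty=\cO(\mu)$ by \eqref{eq:int}. \qed

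\end{document}
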